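# One-sided curvature flow as the limit of the phase-field model of slip with forest dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the limit of the gradient flows of the Garroni–Müller phase-field energy, in which slip is forbidden on many small discs. The slipped region moves with outer normal velocity $\mu\min\{0,f-\kappa\}$, where $\kappa$ is its curvature and $f$ is the applied force. The result is global in time. It covers arbitrary initial shapes, several dislocations of both signs, variable forces, and general obstacle arrangements, including random ones. It answers a question of Dondl, Kurzke and Wojtowytsch and disproves their conjecture that dislocations depin at a finite force. We also close the logarithmic gap in their estimate for the speed of an unloaded straight dislocation.

## 1. Introduction

### 1.1 The model and previous results

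Let $L=|\log\varepsilon|$ and
$$Av(x)=\mathrm{P.V.}\int_{\mathbb R^2}\frac{v(y)-v(x)}{|x-y|^3}\,dy .$$
Let $W\in C^{3,1}(\mathbb R)$ be $1$-periodic, zero on $\mathbb Z$ and positive elsewhere, with $\lambda:=W''(0)>0$. For a locally finite set $P_\varepsilon\subset\mathbb R^2$ put $O_\varepsilon=\bigcup_{p\in P_\varepsilon}\overline B_\varepsilon(p)$. We study bounded continuous viscosity solutions $u_\varepsilon$ of
$$\varepsilon\,\partial_tu=\frac1L\Big(Au-\frac1\varepsilon W'(u)\Big)+f(t,x)\ \text{ outside }O_\varepsilon,\qquad u=0\ \text{ on }O_\varepsilon,\qquad u(0,\cdot)=u^0_\varepsilon .\tag{1.1}$$
Periodic data give the problem on a torus.

Equation (1.1) is the gradient flow of an energy introduced in [KCO]. Garroni and Müller [GM] considered equidistributed, well-separated obstacles with density of order $L/\varepsilon$. They proved that the energy $\Gamma$-converges to a line tension plus a bulk term.

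To my knowledge, the best results on (1.1) are those of Dondl, Kurzke and Wojtowytsch [DKW]. They assume that the obstacles lie near a square grid, and they use specially constructed initial data with values in $[0,1]$. They prove the following.

- Straight dislocations aligned with the grid retreat freely if $f<0$, and are pinned if $0<f<f_0$ for a certain finite $f_0$.
- The limit is neither curvature flow nor the gradient flow of the $\Gamma$-limit.
- For the grid $d\,\mathbb Z^2$ and $f=0$, the speed of a single aligned dislocation lies between $c\varepsilon^2/(d^3L)$ and $C\varepsilon^2/d^3$.

They conjecture that a large enough finite force makes a dislocation advance (their Figure 2). They also ask for the law of motion of curved dislocations, for its dependence on the initial data, and for results on less regular obstacles (their Section 6).

Without obstacles or force, Patrizi and Vaughan [PV] proved convergence to curvature flow for nested loops, completing work of Imbert and Souganidis [IS]. For sharp-interface models with random obstacles, Courte, Dondl and Ortiz [CDO] proved Taylor scaling of the critical force, and Fischer and Ingmanns [FI] proved quantitative homogenization. These last two works start from curvature flow and do not treat (1.1).

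### 1.2 New results

We assume the following for small $\varepsilon$.

- **(A1)** For some $N$ and some $S_\varepsilon\to\infty$, every disc of radius $S_\varepsilon\varepsilon$ contains at most $N$ points of $P_\varepsilon$.
- **(A2)** For some $\eta<1/20$, every disc of radius $\sqrt\varepsilon$ contains at most $\varepsilon^{-\eta}$ points of $P_\varepsilon$.
- **(A3)** For some $\alpha\in(0,1)$, every disc of radius $\varepsilon^\alpha$ contains a point of $P_\varepsilon$.

The Garroni–Müller hypotheses imply these with $\alpha=1/2$.

They also hold, with probability tending to one, for a number of order $L/\varepsilon$ of independent uniform points on the torus. Indeed, four points lie in a common disc of radius $\varepsilon^{3/4}$ with probability $O(L^4\varepsilon^{1/2})$. Binomial tail bounds give (A2) for every $\eta>0$ and (A3) for every $\alpha<1/2$.

Let $A_1h(\xi)=2\,\mathrm{P.V.}\int(h(\xi+s)-h(\xi))s^{-2}ds$. This is the action of $A$ on functions of one variable. Let $\phi$ be the increasing solution of $A_1\phi=W'(\phi)$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$ and $\phi(\infty)=1$. Put
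$$\mu=\Big(\int_{\mathbb R}\phi'^2\Big)^{-1},\qquad \mathcal H[w]=|\nabla w|\Big(\operatorname{div}\frac{\nabla w}{|\nabla w|}+f\Big).$$

Let $\omega^0$ be bounded and uniformly continuous. Its level sets at heights $\mathbb Z+\frac12$ are the initial dislocations. Let $\omega^\downarrow\le\omega^\uparrow$ be the viscosity solutions of
$$\partial_t\omega^\downarrow=\mu\min\{0,\mathcal H[\omega^\downarrow]\},\qquad \partial_t\omega^\uparrow=\mu\max\{0,\mathcal H[\omega^\uparrow]\}\tag{1.2}$$
with initial value $\omega^0$. Set
$$\omega=\max\{\omega^\downarrow,0\}+\min\{\omega^\uparrow,0\}.$$
This is forced curvature flow under the constraint that $|\omega|$ never increases.

Finally, fix any $C_0\ge1$ and put
$$\zeta_\varepsilon(x)=\min\Big\{1,\frac{C_0\varepsilon^3}{\operatorname{dist}(x,P_\varepsilon)^3}\Big\},\qquad \Sigma_\varepsilon(x)=\sum_{p\in P_\varepsilon}\Big(1+\frac{|x-p|}\varepsilon\Big)^{-3}.$$
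By (A1), $\Sigma_\varepsilon$ is uniformly bounded. By (A2), it tends to $0$ in $L^1_{\rm loc}$.

**Theorem A (limit law).** *Assume (A1)–(A3), and let $f$ be bounded and Lipschitz. Let $u^0_\varepsilon$ be uniformly bounded and suppose that, for every $k\in\mathbb Z$,*
$$\begin{aligned}u^0_\varepsilon&\ge k-\max\{k,0\}\zeta_\varepsilon-o(1)&&\text{locally uniformly in }\{\omega^0>k-\tfrac12\},\\ u^0_\varepsilon&\le k+\max\{-k,0\}\zeta_\varepsilon+o(1)&&\text{locally uniformly in }\{\omega^0<k+\tfrac12\}.\end{aligned}\tag{1.3}$$
*Then on each compact subset of $\{t>0,\ |\omega-k|<\frac12\}$, for small $\varepsilon$,*
$$|u_\varepsilon-k|\le C\varepsilon L+C|k|\,\Sigma_\varepsilon .$$
*In particular, whenever $\{\omega(t,\cdot)\in\mathbb Z+\frac12\}$ is a null set, $u_\varepsilon(t,\cdot)$ converges in $L^2_{\rm loc}$ to the integer nearest to $\omega(t,\cdot)$.*

For a single dislocation $\partial E$ and $0\le u^0_\varepsilon\le1$, condition (1.3) asks only that, locally uniformly, $u^0_\varepsilon\to0$ outside $\overline E$ and $u^0_\varepsilon\ge1-\zeta_\varepsilon-o(1)$ inside $E$. No transition profile or energy bound is required. The set $E$ then moves with outer normal velocity
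$$\boxed{\ \mu\min\{0,\ f-\kappa\}\ }$$
In particular, a straight dislocation does not move under any constant force $f>0$. So the conjectured depinning does not occur. Pinning in fact persists for all times and for diverging forces.

**Theorem B (pinning).** *Assume only (A3). Let $f=f_\varepsilon$ be continuous with $\|f_\varepsilon\|_\infty\le\varepsilon^{-\alpha'}$, where $0\le\alpha'<\alpha$, and let $u_\varepsilon^0$ be uniformly bounded. Suppose that $u^0_\varepsilon\le j+o(1)$ locally uniformly in an open set $E$, where $j\ge0$ is an integer. Then $u_\varepsilon\le j+o(1)$ uniformly on $[0,\infty)\times E'$ for every compact $E'\subset E$. The same statement holds for $-u_\varepsilon$.*

In the Garroni–Müller regime this replaces the bound $f_0$ by $\varepsilon^{-\alpha'}$, for any $\alpha'<1/2$.

**Theorem C (sharp time scale).** *Let $P_\varepsilon=d\,\mathbb Z^2$ with $d/\varepsilon\to\infty$, let $f=0$, and let $\phi(x_2/\varepsilon)-\zeta_\varepsilon\le u^0_\varepsilon\le\phi(x_2/\varepsilon)$. Put $c_\varepsilon=\varepsilon^2/(d^3L)$. There are $c,C>0$ such that, for small $\varepsilon$ and all $t\ge0$,*
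$$\phi\Big(\frac{x_2-d-Cc_\varepsilon t}\varepsilon\Big)-C\Sigma_\varepsilon\le u_\varepsilon\le\phi\Big(\frac{x_2-c\,c_\varepsilon t}\varepsilon\Big).$$

The upper bound is essentially in [DKW]. The matching lower bound is new.

We do not treat initially coincident dislocations, or initial data known to converge only in $L^2$ and in energy.

**Method.** We use barriers, and pass to the limit in the spirit of Barles and Souganidis [BS]. Letting a barrier jump over obstacles is an idea from [DKW], where a straight front jumps over a whole row. Here the front is built from many short arcs that jump independently. The pinned barrier is a nonlocal, diffuse version of the arcs between obstacles used in [DDS, CDO].

## 2. Preliminaries

Constants $c,C>0$ do not depend on $\varepsilon$, and $\varepsilon$ is always small. We write $u=u_\varepsilon$. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$, in dimension one or two.

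The problem is invariant under $(u,W,f,\omega)\mapsto(-u,W(-\,\cdot),-f,-\omega)$. Theorems A and B therefore require only lower bounds on $u$.

Write
$$\mathcal R[v]=Av-\varepsilon^{-1}W'(v)+Lf-\varepsilon L\,\partial_tv .$$
If a test function $v$ lies below $u$ up to a time $t_*>0$ and touches $u$ at $(t_*,x_*)$ with $x_*\notin O_\varepsilon$, then $\mathcal R[v](t_*,x_*)\le0$. Global comparison with bounded barriers follows as usual, by perturbing them with small multiples of $e^{C_\varepsilon t}(1+|x|^2)^{1/4}$.

Put
$$F=L(1+\|f\|_\infty),\qquad e_\varepsilon=4\varepsilon F/\lambda\to0,\qquad t_\varepsilon=\varepsilon^2L^3 .$$
Fix an integer $K\ge1$ bounding $|u^0_\varepsilon|$ and $|\omega^0|$. Comparison with constants gives $|u|\le K+e_\varepsilon$.

Periodicity and $W'(0)=0$ give, with $C_W=\|W'''\|_\infty$,
$$|W'(a+b)-W'(a)-W'(b)|\le C_W\operatorname{dist}(a,\mathbb Z)\operatorname{dist}(b,\mathbb Z).\tag{2.1}$$

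The equations (1.2) are geometric and degenerate parabolic. We use the following standard facts [CGG, GGIS].

- They have unique bounded continuous solutions.
- A continuous nondecreasing function of a solution is a solution.
- Bounded semicontinuous sub- and supersolutions remain ordered if their initial values are ordered and one of these is uniformly continuous.

By [CS, Theorems 1.2 and 1.6], $\phi$ exists and $c\le(1+\xi^2)\phi'\le C$. Let $\mathcal L=A_1-W''(\phi)$. We also have
$$|\phi''|\le C(1+\xi^2)^{-1}.$$
Indeed, by elliptic regularity $\phi''$ is bounded in $C^{1,1/2}$ and tends to $0$ at infinity, and $\mathcal L\phi''=W'''(\phi)\phi'^2$. For large $R$, the function $y=(1+\xi^2/R^2)^{-1}$ satisfies $\mathcal Ly\le-\lambda y/4$ outside a compact set. The maximum principle then gives $Cy\pm\phi''\ge0$.

The next lemma is a variant of the corrector of González and Monneau [GoM, Theorem 3.2].

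**Lemma 1.** *Let $V\in\mathbb R$ and $\delta>0$. For every large $\Lambda$ there is a smooth $\psi$, equal to $-\Lambda$ outside a compact set, with $\mathcal L\psi+V\phi'\ge V/\mu-\delta$. Moreover $\mathcal L\psi\to\lambda\Lambda$ at $\pm\infty$.*

*Proof.* The operator $\mathcal L:H^1\to L^2$ is self-adjoint. It is Fredholm, being a compact perturbation of $A_1-\lambda$. Its kernel is spanned by the positive ground state $\phi'$.

The function $-V\phi'-\frac V\mu(W''(\phi)/\lambda-1)$ lies in $H^1$ and is orthogonal to $\phi'$. It therefore equals $\mathcal L\psi_0$ for some $\psi_0\in H^2$, and
$$\mathcal L\Big(\psi_0-\frac V{\mu\lambda}\Big)+V\phi'=\frac V\mu .$$
Replace $\psi_0$ by a $C_c^\infty$ function close to it in $H^2$. This changes $\mathcal L\psi_0$ by at most $\delta/2$, uniformly. Then subtract $(\Lambda-\frac V{\mu\lambda})(1-\chi(\xi/R))$. Since $W''(\phi)>0$ at infinity, this lowers the left side by at most $C/R$, which is less than $\delta/2$ for large $R$. ∎

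## 3. Removing the obstacles

**Lemma 2.** *Under (A1) there are $m>0$ and continuous functions $Z=Z_\varepsilon$ with $K\zeta_\varepsilon\le Z\le C\Sigma_\varepsilon$ and*
$$\varepsilon AZ+W'(-Z)\le-mZ\qquad\text{outside }P_\varepsilon .$$
*This inequality means that, at each such point $x$, it holds for some bounded $\tilde Z\ge Z$ which is $C^2$ near $x$ and equals $Z$ at $x$.*

*Proof.* Rescale so that $\varepsilon$ is the unit of length, and write $\mathcal S[z]=Az+W'(-z)$. Call a continuous $z\ge0$ a *screen* if, for some $C_z,m_z>0$, we have $z\le C_z(1+|x|)^{-3}$ and $\mathcal S[z]\le-m_zz$ on $\mathbb R^2\setminus\{0\}$ in the above sense.

*Step 1: one loop.* Let $R$ be large and $z^0(x)=1-\phi(|x|-R)$. With $e=x/|x|$, comparison with the planar layer gives
$$\mathcal S[z^0](x)=-\int\frac{\phi(|y|-R)-\phi(e\cdot y-R)}{|x-y|^3}\,dy\le-\frac c{R+|x|}.$$
Here the numerator is nonnegative, and it is at least $\frac12$ on $\{e\cdot y\le0,\ |y|\ge2R\}$.

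Put $z^1=z^0+C_*R^{-1}\chi(x/R)$, with $C_*$ independent of $R$ and such that $z^1\ge1$ on $B_{R/4}$. The added term changes $Az^0$ by at most $C/(R(R+|x|))$. It does not increase $W'(-z^0)$, because $W''>0$ near $-1$. Since $z^1\le CR/(R+|x|)$, we get $\mathcal S[z^1]\le-cz^1/R$.

Let $z^2=24(1+|x|^2/R^2)^{-3/2}$, so that $|Az^2|\le Cz^2/R$. Where $z^2\le z^1$ we have $|x|\ge2R$, hence $z^2\le C/R$, hence $\mathcal S[z^2]\le-\lambda z^2/4$.

Thus $z_R=\min\{z^1,z^2\}$ is a screen with $m_{z_R}=c/R$. It satisfies
$$z_R\ge1\text{ on }B_{R/4},\qquad |z_R-1|\le C/R\text{ on }B_{R/2},\qquad z_R\ge\min\{1,cR^2|x|^{-3}\}.$$

*Step 2: nested loops.* If $z$ is a screen, so is $z+z_R$ for large $R$. Indeed, the error (2.1) is at most $Cz/R$ on $B_{R/2}$ and at most $CC_zR^{-3}z_R$ elsewhere.

Adding $K$ loops, we obtain for every $R$ a screen $z^{(R)}$ with
$$z^{(R)}\ge K\text{ on }B_{2R},\qquad z^{(R)}\ge K\min\{1,8C_0|x|^{-3}\}.$$

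*Step 3: clusters.* Define $1=R_0<R_1<\dots<R_N$ inductively. Let $\bar C_i$ (nondecreasing in $i$) and $m_i$ (nonincreasing in $i$) be screen constants valid for $z^{(R_0)},\dots,z^{(R_i)}$. Choose $R_{i+1}$ with $8\bar C_iR_{i+1}^{-3}\le m_i/(4NC_W)$.

By (A1), each obstacle centre $p$ has an index $i(p)<N$ such that the annulus $\{R_{i(p)}\le|x-p|<R_{i(p)+1}\}$ contains no centre. Go through the centres in order of decreasing $i(p)$. Select $p$ unless it lies in $B_{R_{i(p')}}(p')$ for a previously selected $p'$. These discs cover all the centres. Two selected centres satisfy $|p-p'|\ge R_{i+1}$, where $i=\max\{i(p),i(p')\}$.

Let $Z=\sum z_p$, summed over the selected centres, where $z_p=z^{(R_{i(p)})}(\cdot-p)$. By (2.1),
$$\Big|W'(-Z)-\sum_pW'(-z_p)\Big|\le C_W\sum_pz_p\sum_{p'\ne p}\min\{z_p,z_{p'}\}.$$
With $i$ as above, $\min\{z_p,z_{p'}\}\le8\bar C_i|p-p'|^{-3}$. By (A1), the inner sum is at most $m_{i(p)}/(4C_W)+CS_\varepsilon^{-3}$. Hence $\mathcal S[Z]\le-\frac12m_{N-1}Z$. The upper test functions can be summed, since at a given point all but finitely many of them are made of the smooth, summable functions $z^2$.

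The bound $Z\le C\Sigma_\varepsilon$ is clear. Given $x$, let $p$ be a selected centre whose disc contains the centre nearest to $x$. Then either $|x-p|\le2R_{i(p)}$ or $|x-p|\le2\operatorname{dist}(x,P_\varepsilon)$. In both cases $Z(x)\ge K\zeta_\varepsilon(x)$. ∎

Fix $\beta\in(0,\frac1{10})$ such that $W''\ge\lambda/2$ on $[-2\beta,2\beta]$ and $2\beta C_W\le m$. For $|k|\le K$ define
$$U_k=u-k+1+Z_k,\qquad Z_k=\begin{cases}Z,&k\ge1,\\0,&k\le0.\end{cases}$$
Then $U_k\ge1$ on $O_\varepsilon$, and $U_k\ge U_{k-1}-1$. When $k\le0$ we need neither $Z$ nor $m$. We often write $U$ for $U_k$.

**Lemma 3.** *Let $v$ be bounded, and $C^1$ in $t$ and $C^2$ in $x$ near $(t_*,x_*)$, where $t_*>0$. Suppose that $v\le U$ on $B_r(x_*)$ for $t\le t_*$ close to $t_*$, and that $v=U<1$ at $(t_*,x_*)$. Then at that point*
$$\mathcal R[v]\le C/r+C\varepsilon^{-1}Z_k\,\mathbf 1_{\{\operatorname{dist}(v,\mathbb Z)>2\beta\}} ,$$
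*where $C$ depends on $v$ only through $\|v\|_\infty$.*

*Proof.* Since $U<1$ there, $x_*\notin O_\varepsilon$. Lemma 2 and (2.1) give, at this point,
$$\mathcal R[v-\tilde Z]\ge\mathcal R[v]+\varepsilon^{-1}Z\,\big(m-C_W\operatorname{dist}(v,\mathbb Z)\big).\tag{3.1}$$
The function $v-\tilde Z+k-1$ touches $u$ from below in $B_r(x_*)$. Its failure to lie below $u$ outside this disc costs at most $C/r$. For $k\le0$, omit $\tilde Z$. ∎

**Lemma 4.** *Fix $r'<r$ and consider concentric closed discs $B'\subset B$ with these radii.*

*(a) If $U\ge1-\beta$ on $[t_1,t_2]\times B$, then $U\ge1-2e_\varepsilon$ on $[t_1+t_\varepsilon,t_2]\times B'$.*

*(b) If $U(t_1,\cdot)\ge1-\beta/4$ on $B$, then $U\ge1-\beta/2$ on $[t_1,t_1+t_\varepsilon]\times B'$.*

*Proof.* Take the centre to be $0$, take $t_1=0$, and let $r''=(r+r')/2$.

(a) Let $0\le\pi\le\beta$ be smooth, with $\pi=0$ on $B'$ and $\pi=\beta$ for $|x|\ge r''$. Put
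$$v=1-e_\varepsilon-\beta\exp\Big(-\frac{\lambda t}{2\varepsilon^2L}\Big)-\pi(x).$$
A first contact with $U$ in $B$ has $t>0$, $|x|<r''$ and $1-\beta\le v<1$. There $-W'(v)\ge\frac\lambda2(1-v)$, so $\mathcal R[v]\ge2F-L\|f\|_\infty-C\ge L-C$. This contradicts Lemma 3. For $t\ge t_\varepsilon$, the exponential term is at most $e_\varepsilon$.

(b) We have $U\ge-2K$. Let $\Pi$ be smooth, with $\Pi=0$ on $(-\infty,0]$, $\Pi'>0$ on $(0,1)$, and $\Pi=2K+2$ on $[1,\infty)$. Put
$$v=1-\frac\beta2-\Pi\Big(\frac{|x|-r''}{\sqrt\varepsilon}+\frac t{\varepsilon^2}\Big),\qquad0\le t\le t_\varepsilon .$$
Then $v<U$ initially, $|Av|\le C\varepsilon^{-1/2}$, and a contact requires $\Pi\le2K+1$.

If $\Pi\le\beta$ at the contact, then $\operatorname{dist}(v,\mathbb Z)\le2\beta$, and the potential term gives $\mathcal R[v]\ge c/\varepsilon$. Otherwise $\Pi'\ge c$, and $\mathcal R[v]\ge(cL-C)/\varepsilon$. Both cases contradict Lemma 3. Finally, $\Pi=0$ on $B'$ for $t\le t_\varepsilon$. ∎

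## 4. The stress of a curved layer

Fix $\gamma\in(0,\frac14]$ and put $Y(s)=(1+s^2)^{-(1+\gamma)/2}$. Since $|A_1Y|\le C(1+s^2)^{-1}$, there is $T\ge1$ with $|A_1Y|\le\lambda TY/4$.

A *weight* is a finite sum
$$b(s)=\sum_ic_iY\Big(\frac{s-s_i}{h_i}\Big),\qquad c_i\ge0,\quad h_i\ge T\varepsilon .$$
Every weight satisfies
$$\varepsilon|A_1b|\le\frac\lambda4b,\qquad\varepsilon|b'|\le b,\qquad\int\frac{\varepsilon^{1/2}\,b(x_1+s)}{(\varepsilon+|s|)^{3/2}}\,ds\le Cb(x_1).\tag{4.1}$$
It suffices to check these for one summand, rescaled to $Y$. For the last inequality, split the integral at $|s|=(1+|x_1|)/2$ and use $Y\in L^1$ and $1+\gamma\le\frac32$.

Let $\psi$ be zero or a fixed function from Lemma 1, and put $\Phi=\phi+\varepsilon L\psi$. Then
$$\Phi'>0,\qquad\int\Phi'=1,\qquad\Phi'+|\Phi''|\le C(1+\xi^2)^{-1}.$$
Given $g\in C^3(\mathbb R)$, a weight $b$ with $\varepsilon\|b\|_\infty\to0$, and a constant $C_1\ge1$, define
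$$n=(1+g'^2)^{-1/2},\qquad\xi(x)=\frac{n(x_1)\,(x_2-g(x_1))}\varepsilon,\qquad v(x)=\Phi(\xi(x))-C_1\varepsilon\,b(x_1).\tag{4.2}$$

Fix $M$ so large that $\operatorname{dist}(\phi(\xi),\mathbb Z)\le\beta$ for $|\xi|\ge M$. The *core* is the set $\{|\xi(x)|\le M\}$. Outside the core, $\operatorname{dist}(v,\mathbb Z)\le2\beta$.

**Lemma 5.** *Fix $r,\theta\in(0,1]$. Suppose that on $[-2r,2r]$*
$$|g'|\le\theta,\qquad|g''|+\varepsilon|g'''|\le C(1+b).$$
*Let $|x_1|\le r$ and $D(s)=g(x_1+s)-g(x_1)-sg'(x_1)$. Then at $x$,*
$$Av-\frac{W'(v)}\varepsilon\ge L\,\mathcal L\psi(\xi)-\int_{-r}^rD(s)H(s)\,ds-C(1+b)+C_1b\cdot\begin{cases}\lambda/4&\text{outside the core},\\-C&\text{in the core},\end{cases}\tag{4.3}$$
*with $C$ independent of $C_1$. The kernel $H$ depends on $x$ and has these properties:*

*(H1) Always, $0\le H\le\min\{|s|^{-3},C\varepsilon^{-1}s^{-2}\}$. Hence $\int_{-r}^r\frac{s^2}2H\le L+C$.*

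*(H2) For $x$ in the core, $H\ge c(\varepsilon+|s|)^{-3}$ and $\int_{-r}^r\frac{s^2}2H\ge(1-2\theta^2)L-C$.*

*Proof.* Write $y=x+(s,z)$, $n_0=n(x_1)$ and $\bar\xi(y)=(y_2-g(y_1))/\varepsilon$. We compare $\Phi(\xi(y))$ with
$$v_1(y)=\Phi(n_0\bar\xi(y)),\qquad v_0(y)=\Phi\big(\xi(x)+n_0(z-sg'(x_1))/\varepsilon\big).$$
The three functions agree at $x$. By rotation invariance, $Av_0(x)=\varepsilon^{-1}(A_1\Phi)(\xi(x))$. The region $|s|>r$ contributes $O(1)$ to each singular integral.

*The difference $v_1-v_0$.* Apply the fundamental theorem of calculus and change variables in $z$. The contribution of $v_1-v_0$ over $|s|\le r$ is then exactly $-\int DH$, where
$$H(s)=\int_0^1\!\!\int_{\mathbb R}\Phi'(q)\Big[s^2+\Big(sg'(x_1)+\vartheta D(s)+\frac{\varepsilon(q-\xi(x))}{n_0}\Big)^2\Big]^{-3/2}dq\,d\vartheta .$$
Property (H1) follows from $\int\Phi'=1$ and $\Phi'\le C$.

For (H2), note that $|sg'(x_1)+\vartheta D(s)|\le\theta|s|$. Restrict $q$ to a fixed interval carrying nearly all the mass of $\Phi'$. This gives the first bound. Since $(1+\theta^2)^{-3/2}>1-2\theta^2$, it also gives $H\ge(1-2\theta^2)|s|^{-3}$ for $|s|\ge C\varepsilon$.

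*The difference $\Phi(\xi)-v_1$.* This equals $(n(y_1)-n_0)J(y)$, where
$$J=\int_0^1\bar\xi\,\Phi'\big((n_0+\vartheta(n(y_1)-n_0))\bar\xi\big)\,d\vartheta,\qquad|J|\le\frac C{1+|\bar\xi|},\qquad|\nabla J|\le\frac C\varepsilon .$$
We have $|n'|+\varepsilon|n''|\le C(1+b)$. On $B_\varepsilon(x)$ the difference is therefore
$$n'(x_1)J(x)\,s+O\big((1+b(x_1))|y-x|^2/\varepsilon\big).$$
So this disc contributes $O(1+b(x_1))$ to the principal value.

Outside the disc, apply Cauchy–Schwarz in $z$, using $\|J\|_{L^2(dz)}\le C\varepsilon^{1/2}$. The contribution is at most
$$C\int_{-r}^r\frac{\varepsilon^{1/2}|n(x_1+s)-n_0|}{(\varepsilon+|s|)^{5/2}}\,ds\le C\int\frac{\varepsilon^{1/2}(1+b(x_1+s))}{(\varepsilon+|s|)^{3/2}}\,ds\le C(1+b(x_1)),$$
by Fubini's theorem and (4.1).

*The remaining terms.* We have $\varepsilon^{-1}(A_1\Phi-W'(\Phi))=L\,\mathcal L\psi+O(\varepsilon L^2)$. The shift in (4.2) adds
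$$-C_1\varepsilon A_1b+\varepsilon^{-1}\big(W'(\Phi)-W'(\Phi-C_1\varepsilon b)\big).$$
By (4.1), this is at least $\lambda C_1b/4$ outside the core and at least $-CC_1b$ inside it. ∎

## 5. Local barriers

We work in arbitrary orthonormal coordinates, with $Q_r=[-r,r]^2$. Fix $\kappa,V,a_0\in\mathbb R$ and $\delta>0$, and put
$$G(t,s)=a_0+V(t-t_1)+\frac\kappa2s^2,\qquad\mathcal C=[t_1,t_2]\times Q_{2r}.$$
The *collar* of $\mathcal C$ consists of its points with $t=t_1$ or $x\notin\operatorname{int}Q_r$. We write $G$ for $G(t,x_1)$. There are three cases.

- **(I) Free motion.** $k\le0$, $t_2\le t_1+1$, and $V/\mu\ge\kappa-f+5\delta$ on $\mathcal C$.
- **(II) Retreat.** $k\ge1$, $V>0$, $t_2\le t_1+1$, and $V/\mu\ge\kappa-f+5\delta$ on $\mathcal C$.
- **(III) Pinning.** $k\le0$ and $V=0$.

In (I) and (II), the obstacles and $f$ are as in Theorem A. In (III) they need only be as in Theorem B.

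**Proposition 6.** *There is $r_0=r_0(\kappa,V,\delta)>0$ such that the following holds in each case, for fixed $r\le r_0$ and $c_0>0$. Suppose that*
$$U\ge-2e_\varepsilon\ \text{ on }\mathcal C,\qquad U\ge1-2e_\varepsilon\ \text{ at all points of the collar with }x_2\ge G-c_0 .$$
*Then $U\ge1-o(1)$ on $\mathcal C\cap\{x_2\ge G+c_0\}$. The $o(1)$ is uniform in $t_1$, $t_2$ and the coordinates.*

Take $t_1=0$. Every barrier below has the form (4.2) and satisfies, on $\mathcal C$,
$$v<1-2e_\varepsilon,\qquad v<-2e_\varepsilon\ \text{ where }x_2\le G-c_0 .\tag{5.1}$$
Thus $v<U$ on the collar. At a first contact $(t_*,x_*)$ we have $t_*>0$ and $x_*\in Q_r$, and Lemma 3 gives
$$\mathcal R[v]\le C+C\varepsilon^{-1}Z_k\,\mathbf 1_{\rm core}.\tag{5.2}$$
In each case we contradict (5.2).

### 5.1 Free motion

The following choices serve for both (I) and (II). Choose $\theta\in(0,1]$, and then $r_0\le1$, with
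$$\theta^2\big(2|\kappa|+4\delta+|V|\|\phi'\|_\infty\big)\le\delta,\qquad(2|\kappa|+3\delta)r_0\le\theta/2 .$$
Take $\psi$ from Lemma 1, with $\Lambda$ and then $M$ so large that $\varepsilon L\Lambda\ge3e_\varepsilon$ and
$$\mathcal L\psi\ge\|f\|_\infty+|\kappa|+2\delta+|V|\|\phi'\|_\infty+2\qquad\text{for }|\xi|\ge M.\tag{5.3}$$
Then (5.1) holds whenever $g\ge G-o(1)$ and $|g'|\le\theta$. Since $1-n\le\theta^2$, Lemma 1 and the assumption on $V$ give
$$\mathcal L\psi+Vn\phi'+f-(\kappa+2\delta)-2\theta^2|\kappa+2\delta|\ge\delta.\tag{5.4}$$

In case (I), take $g=G(t,\cdot)$ and $b=0$. Then $-\varepsilon L\partial_tv=LVn\Phi'$ and $D(s)\le(\kappa+2\delta)s^2/2$. By Lemma 5 and (5.3), $\mathcal R[v]\ge L$ outside the core. By Lemma 5 and (5.4), $\mathcal R[v]\ge\delta L/2$ in the core. Since $Z_k=0$, this contradicts (5.2). Hence $v<U$ on $\mathcal C$, which proves (I).

### 5.2 Retreat through the obstacles

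Take $\gamma=\frac14$ and
$$\ell=\varepsilon^{1/4}L,\qquad h=\varepsilon^{4/5}L,\qquad\nu=\varepsilon^{2/5}.$$
Let $\Delta\in[\sqrt\varepsilon,2\sqrt\varepsilon]$ be a multiple of $h$. For integers $j$ with $|j\ell|\le r$, put
$$G_j(s)=G(0,s)+\frac\delta2(s-j\ell)^2,\qquad P^j=\{p\in P_\varepsilon:\ |p_1-j\ell|\le3\ell,\ |p_2|\le2r\}.$$
The arc $G_j$ will be raised by a variable height $a$. Define
$$y_p(a)=|p_2-G_j(p_1)-a|,\qquad I_j(a)=\sum_{p\in P^j}y_p(a)^{-2}.$$

**Step 1: most heights are good.** Fix a multiple $a_{\max}\in[V,V+1]$ of $\Delta$. Divide $[0,a_{\max}]$ into *blocks* of length $\Delta$, and divide these into closed *cells* of length $h$. Call a cell *good* if $I_j\le h^{-2}$ throughout it. Let $\mathcal G_j$ be the union of the good cells.

Each $y_p$ is $1$-Lipschitz. It follows that $I_j\ge h^{-2}/4$ throughout a bad cell, and so $\sum_p\min\{1,4h^2y_p^{-2}\}\ge1$ there.

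By (A2), any interval of length $\Delta$ contains at most $C\ell\varepsilon^{-1/2-\eta}$ of the numbers $p_2-G_j(p_1)$, $p\in P^j$. Integrating the last sum over a block shows that the bad fraction of each block is at most
$$C\ell\varepsilon^{-1/2-\eta}\,h/\Delta\le C\varepsilon^{1/20-\eta}L^2\to0 .$$

Define a continuous nondecreasing function $\tau_j$ on $[0,a_{\max}]$ as follows. It equals $a/V$ at the endpoints of blocks. It is constant on bad cells. It is affine, with one common slope, on the good cells of each block. These slopes are $(1+o(1))/V$. The height $a$ will be used until time $\tau_j(a)$.

**Step 2: bending the arcs near obstacles.** For $a\in\mathcal G_j$ define
$$b(s)=\varepsilon^2\sum_{p\in P^j}y_p^{-3}\,Y\Big(\frac{s-p_1}{y_p}\Big),\qquad w=\frac\nu2e^{-|\cdot|/\nu}*b,\qquad g_{j,a}=G_j+a+w .$$
Since $y_p\ge h$, the function $b$ is a weight. From $I_j\le h^{-2}$ we get
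$$\|b\|_1\le C\varepsilon^2h^{-2}=C\varepsilon^{2/5}L^{-2},\qquad\|b\|_\infty\le\varepsilon^2h^{-3}\le\varepsilon^{-2/5},\qquad|\partial_ab|+|b'|\le Cb/h .$$
We also have $w''=\nu^{-2}w-b$. Consequently
$$0\le w\le ChL^{-3},\quad|w'|\le C\varepsilon^{2/5},\quad\nu^{-2}w\le CL^{-2},\quad|\partial_aw|\le CL^{-3},\quad|\partial_aw'|\le C\varepsilon^{-2/5}.\tag{5.5}$$
So $g_{j,a}$ satisfies the hypotheses of Lemma 5, and $g_{j,a}''\le\kappa+2\delta-b$.

Since $b(x_1+s)\ge cb(x_1)$ for $|s|\le h$, we have
$$D(s)\le(\kappa+2\delta)\frac{s^2}2-c\,b(x_1)\,s^2\,\mathbf 1_{\{|s|\le h\}} .$$
By (H2) and $\log(h/\varepsilon)\ge L/5$, it follows that
$$-\int DH\ge-(\kappa+2\delta)\int\frac{s^2}2H+cL\,b(x_1)\,\mathbf 1_{\rm core}.\tag{5.6}$$

Let $v_{j,a}$ be the time-independent function (4.2) built from $g_{j,a}$ and $b$. Fix $C_1$ large. Then (4.3), (5.3) and (5.6) give
$$\mathcal R[v_{j,a}]\ge L\qquad\text{outside the core.}\tag{5.7}$$

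**Step 3: locating a first contact.** Call $(j,a)$ *admissible at time $t$* if $a\in\mathcal G_j$ and $t\le\tau_j(a)$. We claim that $v_{j,a}<U(t,\cdot)$ on $Q_{2r}$ for every $t\in[0,t_2]$ and every pair admissible at $t$.

The claim proves (II). Indeed, given $t$ and $|x_1|\le r$, there is an admissible pair with $|x_1-j\ell|\le\ell$ and $a\le Vt+\Delta$. For this pair, $g_{j,a}(x_1)\le G(t,x_1)+o(1)$.

Admissibility implies $a\ge Vt-\Delta$, so (5.1) holds. If the claim fails, compactness gives a first contact $(t_*,x_*)$ with some admissible $(j,a)$. Write $x_*=(x_1,x_2)$. This pair is also admissible at all earlier times. By (5.2) and (5.7), the point $x_*$ lies in its core. In particular $U(t_*,x_*)\le\phi(M)+o(1)$.

No pair $(j',a')$ admissible at $t_*$ can satisfy
$$g_{j',a'}(x_1)\le g_{j,a}(x_1)-h/2.\tag{5.8}$$
Otherwise, since $h/\varepsilon\to\infty$, we would have $U(t_*,x_*)\ge v_{j',a'}(x_*)=1-o(1)$. This has two consequences.

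*First, $|x_1-j\ell|\le2\ell$.* If not, choose $j'$ with $|x_1-j'\ell|\le\ell$. Let $a'$ be the last point of $\mathcal G_{j'}$ in a block containing $a$. This pair is admissible, and
$$g_{j',a'}(x_1)-g_{j,a}(x_1)\le-\tfrac32\delta\ell^2+\Delta+o(h).$$
Since $\ell^2\gg\Delta\gg h$, this gives (5.8).

*Second, $a$ is not the left endpoint of a component of $\mathcal G_j$.* Suppose it is. Since $\tau_j(a)\ge t_*>0$, there is a preceding component. Its right endpoint $a'$ satisfies $a'\le a-h$ and $\tau_j(a')=\tau_j(a)$. As $w=o(h)$, this again gives (5.8).

**Step 4: the contradiction.** Let $1/V_\varepsilon$ be the slope of $\tau_j$ just to the left of $a$, so that $V_\varepsilon=V+o(1)$. Put $a(t)=a-V_\varepsilon(t_*-t)$. The pair $(j,a(t))$ is admissible at time $t$, for $t\le t_*$ close to $t_*$. Hence (5.2) applies to $v=v_{j,a(t)}$.

By (5.5), at the contact point
$$-\varepsilon\,\partial_av_{j,a}=n(1+\partial_aw)\Phi'-\varepsilon\frac{\partial_an}n\,\xi\Phi'+C_1\varepsilon^2\partial_ab=n\phi'+o(1).$$
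Combining this with (4.3), (5.4) and (5.6) gives
$$\mathcal R[v](t_*,x_*)\ge\frac\delta2L+(cL-C)\,b(x_1).\tag{5.9}$$

It remains to estimate $\varepsilon^{-1}Z(x_*)\le C\varepsilon^2\sum_p|x_*-p|^{-3}$. Since $x_*$ is in the core, $x_2=G_j(x_1)+a+o(h)$. For $p\in P^j$ we have $y_p\ge h$, and therefore $y_p\le4|x_*-p|$. Thus
$$|x_*-p|^{-3}\le C(y_p+|x_1-p_1|)^{-3}\le Cy_p^{-3}\,Y\Big(\frac{x_1-p_1}{y_p}\Big).$$
So the points of $P^j$ contribute at most $Cb(x_1)$.

All other points are at distance at least $\ell$ from $x_*$, because $|x_1-j\ell|\le2\ell$. By (A2), they contribute at most $C\varepsilon^{1-\eta}/\ell=o(1)$.

Hence (5.2) gives $\mathcal R[v]\le C+Cb(x_1)$. This contradicts (5.9) and proves (II).

### 5.3 Pinning

Take $\psi=0$, $\theta=1$, and $r_0\le1$ with $5|\kappa|r_0\le\frac12$. Choose $0<\gamma<(\alpha-\alpha')/4$, with $\alpha'=0$ if $f$ is a fixed bounded function. Put $\ell=\varepsilon^{\alpha-2\gamma}$. Here $G=G(s)$ does not depend on time.

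By (A3), for each $j$ with $|j\ell|\le4r$ there is $p_j=(s_j,z_j)\in P_\varepsilon$ within $\varepsilon^\alpha$ of $(j\ell,G(j\ell))$. Then $\ell/2\le s_{j+1}-s_j\le2\ell$ and $|z_j-G(s_j)|\le2\varepsilon^\alpha$. Put
$$\sigma(s)=\varepsilon+\min_j|s-s_j|,\qquad b(s)=\frac1{\varepsilon L}\sum_jY\Big(\frac{s-s_j}{T\varepsilon}\Big).$$
On $[-3r,3r]$ we have $\varepsilon\le\sigma\le2\ell$, and $b$ is comparable to $(L\sigma)^{-1}(\varepsilon/\sigma)^\gamma$. Therefore, on this interval,
$$\varepsilon b\le C/L,\qquad\sigma b\ge c\varepsilon^\gamma/L\gg\varepsilon^{2\gamma},\qquad b\ge c\varepsilon^{3\gamma-\alpha}/L\gg F.\tag{5.10}$$
The first bound holds on all of $\mathbb R$.

**The curve.** Let $\tilde w$ be continuous, with $\tilde w(s_j)=z_j-G(s_j)$ and $\tilde w''=-b$ between consecutive nodes. With $d_j=s_{j+1}-s_j$, we have on $(s_j,s_{j+1})$
$$\tilde w'(s)=\frac{\tilde w(s_{j+1})-\tilde w(s_j)}{d_j}-\int_{s_j}^s\frac{q-s_j}{d_j}\,b(q)\,dq+\int_s^{s_{j+1}}\frac{s_{j+1}-q}{d_j}\,b(q)\,dq .$$
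The first term is $O(\varepsilon^{2\gamma})$. Both integrals are $O(L^{-1}(\varepsilon/\sigma(s))^\gamma)$. By (5.10), $|\tilde w'|\le C\sigma b\le C/L$. In particular, the jumps of $\tilde w'$ at the nodes are $O(1/L)$.

Let $w$ be the convolution of $\tilde w$ with a standard mollifier supported in $[-\varepsilon/2,\varepsilon/2]$. On $[-2r,2r]$ we then have
$$w=o(1),\qquad|w'|\le C\sigma b,\qquad|w''|+\varepsilon|w'''|\le Cb,\qquad w''\le-cb\ \text{ where }\sigma\ge2\varepsilon .$$
Let $g=G+w$, extended smoothly to $\mathbb R$. It satisfies $g(s_j)=z_j+O(\varepsilon/L)$. Let $v$ be given by (4.2). Lemma 5 applies, and (5.1) holds because $\varepsilon b\gg e_\varepsilon$.

**Its stress.** Write $\sigma=\sigma(x_1)$ and $b=b(x_1)$. The parabola $G$ contributes $O(L)=o(b)$ to $\int DH$. Let $D_w$ be the part of $D$ coming from $w$.

The mean of $\sigma(\cdot)^{-\gamma}$ over an interval of length $|s|$ is at most $C\min\{|s|,\ell\}^{-\gamma}$. Hence $|D_w(s)|\le C\sigma b|s|$ for $|s|\ge\sigma/4$. By (H1), this range contributes $O(b)$.

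For $|s|\le\sigma/4$ we have $D_w(s)\le-cbs^2$ if $\sigma\ge4\varepsilon$, and $|D_w(s)|\le Cbs^2$ otherwise. By (H1) and (H2), we conclude that
$$-\int DH\ge-Cb+c\,b\log(\sigma/\varepsilon)\,\mathbf 1_{\rm core}.$$

Fix $C_1$ large. By (4.3) and (5.10),
$$\mathcal R[v]\ge b\ \text{ outside the core},\qquad\mathcal R[v]\ge\big(c\log(\sigma/\varepsilon)-C\big)\,b\ \text{ in the core}.\tag{5.11}$$

**The contradiction.** Since $b\to\infty$ and $Z_k=0$, (5.2) and (5.11) force a first contact to lie in the core and to satisfy $\sigma\le C\varepsilon$. Thus $|x_*-p_j|\le C\varepsilon$ for some $j$. Moreover $\mathcal R[v]\ge-C/(\varepsilon L)$ there.

On $B_{\varepsilon/2}(p_j)$ we have $v\le\phi(1)$, whereas $U\ge1$. Also $x_*\notin\overline B_\varepsilon(p_j)$. Hence
$$\hat v=v+(1-\phi(1))\,\chi\Big(\frac{x-p_j}\varepsilon\Big)$$
still touches $U$ from below at $(t_*,x_*)$. The added bump increases $Av(x_*)$ by at least $c/\varepsilon$. So $\mathcal R[\hat v]\ge c/\varepsilon-C/(\varepsilon L)$, which contradicts Lemma 3.

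Thus $v<U$ on $\mathcal C$. This proves (III), and Proposition 6. ∎

## 6. Proofs of Theorems A and B

**Lemma 7.** *Let $-K<k\le K$ and $\rho>0$. There is $\tau(\rho)>0$, with $\tau(\rho)=\infty$ if $k\le0$, such that the following holds for small $\varepsilon$. Suppose that $t_1<t_3\le t_1+\tau(\rho)$ and*
$$U_k(t_1,\cdot)\ge1-\beta/4\ \text{ on }\overline B_{4\rho}(y),\qquad U_{k-1}\ge1-\beta\ \text{ on }[t_1,t_3]\times\overline B_{4\rho}(y).$$
*Then $U_k\ge1-\beta$ on $[t_1,t_3]\times\overline B_\rho(y)$. For $k\le0$, the hypotheses of Theorem B on $P_\varepsilon$ and $f$ suffice.*

*Proof.* Put $t_1'=t_1+t_\varepsilon$. Lemma 4 gives three bounds:

- $U_k\ge1-\beta/2$ on $[t_1,t_1']\times\overline B_{3\rho}(y)$;
- $U_k(t_1',\cdot)\ge1-2e_\varepsilon$ on $\overline B_{2\rho}(y)$;
- $U_k\ge U_{k-1}-1\ge-2e_\varepsilon$ on $[t_1',t_3]\times\overline B_{2\rho}(y)$.

If the conclusion fails, there is a first time $t_2\in(t_1',t_3]$ at which $U_k=1-\beta$ somewhere in $\overline B_\rho(y)$. Take that point as the origin, with $y$ on the nonnegative $x_2$-axis. Then $B_\rho(y)$ contains the disc $\{|x|^2<\rho x_2\}$.

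Put $\kappa=4/\rho$ and $\delta=1$. Let $V=\mu(\kappa+\|f\|_\infty+5)$ if $k\ge1$, and $V=0$ if $k\le0$. Fix $r<\min\{r_0,\rho/4\}$. The compact set $\{x\in Q_{2r}\setminus\operatorname{int}Q_r:\ x_2\ge\kappa x_1^2/2\}$ lies in the open disc $\{|x|^2<\rho x_2\}$. So for some $c_0>0$ depending only on $\rho$ and $r$,
$$\{x\in Q_{2r}\setminus\operatorname{int}Q_r:\ x_2\ge\kappa x_1^2/2-3c_0\}\subset B_{\rho-c_0}(y).$$
By Lemma 4(a), $U_k\ge1-2e_\varepsilon$ on this set throughout $[t_1',t_2]$.

Let $\tau(\rho)=\min\{1,c_0/V\}$ if $k\ge1$. Apply case (II) or (III) of Proposition 6 on $[t_1',t_2]$, with
$$G=-2c_0+V(t-t_1')+\kappa x_1^2/2 .$$
Since $G(t_2,0)+c_0\le0$, we get $U_k(t_2,0)\ge1-o(1)$, a contradiction. ∎

**Proof of Theorem B.** By symmetry, we may assume instead that $u^0_\varepsilon\ge-j-o(1)$ locally uniformly in $E$. We may also take $K\ge j$. We have $U_{-K}\ge1-e_\varepsilon$ everywhere. Apply Lemma 7 successively for $k=-K+1,\dots,-j$, covering compact sets by small discs. This gives $U_{-j}\ge1-\beta$, that is, $u\ge-j-\beta$, on $[0,\infty)\times E'$. Here $\beta$ can be taken arbitrarily small. ∎

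**Proof of Theorem A.** Let $\Omega_k$ be the set of points of $[0,\infty)\times\mathbb R^2$ having a relative neighbourhood on which $U_k\ge1-\beta$ for all small $\varepsilon$. This set is relatively open, and $\Omega_{-K}$ is the whole space. By Lemma 4(a), for small $\varepsilon$,
$$U_k\ge1-2e_\varepsilon\quad\text{on any given compact subset of }\Omega_k\cap\{t>0\}.\tag{6.1}$$

Let $\mathcal F_k=\mu\min\{0,\mathcal H\}$ for $k\ge1$, and $\mathcal F_k=\mu\max\{0,\mathcal H\}$ for $k\le0$. In Steps 1–3, $(t_0,x_0)$ is a point of $\Omega_{k-1}$ with $t_0>0$.

**Step 1.** *If $\Omega_k$ contains all points near $(t_0,x_0)$ with $t<t_0$, then it contains $(t_0,x_0)$.*

Fix a small $\rho$. Apply (6.1) and Lemma 7 with $t_1<t_0<t_3$ and $t_3-t_1$ small.

**Step 2.** *Let $\varphi$ be smooth, with $\varphi=0$, $\nabla\varphi\ne0$ and $\partial_t\varphi<\mathcal F_k[\varphi]$ at $(t_0,x_0)$. If $\Omega_k$ contains all nearby points with $\varphi>0$ and $t<t_0$, then it contains $(t_0,x_0)$.*

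By Step 1, $\Omega_k$ also contains the nearby points with $\varphi>0$ and $t=t_0$. Choose coordinates in which $x_0=0$, $\nabla\varphi(t_0,0)$ points along the positive $x_2$-axis, and locally $\{\varphi>0\}=\{x_2>\Gamma(t,x_1)\}$. At $(t_0,0)$ the hypothesis reads
$$\Gamma_t>\mu\max\{0,\Gamma_{11}-f\}\quad(k\ge1),\qquad\Gamma_t>\mu\min\{0,\Gamma_{11}-f\}\quad(k\le0).$$
We can therefore choose $\kappa>\Gamma_{11}$, $V<\Gamma_t$ and $\delta>0$ so that one of (I)–(III) holds near $(t_0,0)$.

Put $G_0=V(t-t_0)+\kappa x_1^2/2$. For $t\le t_0$ we have, locally, $G_0-\Gamma\ge c(t_0-t+x_1^2)$. Take $r$ and $t_0-t_1>0$ small. Then the part of the collar of $[t_1,t_0]\times Q_{2r}$ where $x_2\ge G_0$ is a compact subset of $\Omega_k$.

Since $\Omega_k$ is open, the same holds for $[t_1,t_0+c_0]\times Q_{2r}$ and $x_2\ge G_0-3c_0$, if $c_0$ is small. We may assume that this cylinder lies in $\Omega_{k-1}\cap\{t>0\}$. By (6.1) for $k$ and $k-1$, Proposition 6 applies with $G=G_0-2c_0$. Its conclusion holds on a neighbourhood of $(t_0,0)$.

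**Step 3.** *The function $\mathbf 1_{\Omega_k}$ is a viscosity supersolution of $\partial_tw=\mathcal F_k[w]$ in $\Omega_{k-1}\cap\{t>0\}$.*

As in [BG, Proposition 2.2], it suffices to consider two kinds of test functions: those with $\nabla\varphi\ne0$, and those with $\nabla\varphi=0$ and $D^2\varphi=0$. For the second kind one must show $\partial_t\varphi\ge0$.

We recall the reason. Near a strict contact, minimize $\mathbf 1_{\Omega_k}(t,x)-\varphi(t,y)+i|x-y|^4$. A minimizer with $x\ne y$ makes a translate of $\varphi$ a test function of the first kind. A minimizer with $x=y$ gives a test function of the second kind, together with $D^2\varphi\le0$. In both cases the required inequality follows as $i\to\infty$.

Now let $\varphi$ touch $\mathbf 1_{\Omega_k}$ from below at $(t_0,x_0)$. If this point lies in $\Omega_k$, the indicator is locally constant and there is nothing to prove. Otherwise $\varphi(t_0,x_0)=0$, and locally $\{\varphi>0\}\subset\Omega_k$. Step 2 settles the first kind.

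For the second kind, suppose that $\partial_t\varphi=-2q<0$, and put
$$\tilde\varphi=q(t_0-t)-\frac q{4\mu}|x-x_0|^2+c .$$
Take a small closed backward cylinder at $(t_0,x_0)$, and then a small $c>0$. Then $\tilde\varphi<\varphi$ on its parabolic boundary. Also $\partial_t\tilde\varphi<\mathcal F_k[\tilde\varphi]$ in the cylinder, for $x\ne x_0$.

Within the cylinder, the compact set $\{\tilde\varphi\ge0\}\setminus\Omega_k$ contains $(t_0,x_0)$ and misses the parabolic boundary. Take a point of it with least time. If $\tilde\varphi>0$ there, Step 1 gives a contradiction. If $\tilde\varphi=0$ there, then $x\ne x_0$, and Step 2 gives a contradiction.

**Step 4.** Let $w_k=\omega^\downarrow$ for $k\ge1$ and $w_k=\omega^\uparrow$ for $k\le0$. Then $\{\omega>k-\frac12\}=\{w_k>k-\frac12\}$. We prove by induction on $k$ that this set lies in $\Omega_k$. The case $k=-K$ is trivial.

Since $w_k\le w_{k-1}$, the induction hypothesis gives $\{w_k>k-\frac32\}\subset\Omega_{k-1}$. Consider
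$$X=\min\{\mathbf 1_{\Omega_k},\ (w_k-k+1)_+\}.$$
On $\{w_k>k-\frac32\}$ it is a minimum of two supersolutions. On $\{w_k<k-1\}$ it vanishes. So $X$ is a supersolution everywhere.

By (1.3), the bound $Z\ge K\zeta_\varepsilon$, and Lemma 7, the set $\Omega_k$ contains $\{0\}\times\{\omega^0>k-\frac12\}$. Hence at $t=0$ the function $X$ lies above the solution $\min\{1,w_k-k+\frac12\}$. By comparison it does so at all times. This completes the induction.

Finally, (6.1) gives $u\ge k-2e_\varepsilon-Z_k$ on compact subsets of $\{t>0,\ \omega>k-\frac12\}$. The symmetry $u\mapsto-u$ gives the corresponding upper bound on compact subsets of $\{t>0,\ \omega<k+\frac12\}$. ∎

## 7. Proof of Theorem C

**Lower bound.** The lattice satisfies (A1). Take $Z$ from Lemma 2, with $K=1$.

Let $a(t)$ start at $d/3$ and run with speed $C_2c_\varepsilon$ through the intervals $[(i+\frac13)d,(i+\frac23)d]$, $i\ge0$, jumping from each to the next. Then $a(t)\le d+3C_2c_\varepsilon t$. Put $v=\phi((x_2-a(t))/\varepsilon)$. Between jumps,
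$$\mathcal R[v]=C_2\,\varepsilon^2d^{-3}\,\phi'>0 .$$

Where $\operatorname{dist}(v,\mathbb Z)>2\beta$, we have $\phi'\ge c$ and $\operatorname{dist}(x,P_\varepsilon)\ge d/4$. Hence $\varepsilon^{-1}Z\le C\varepsilon^2d^{-3}$ there. By (3.1), $v-Z$ is a subsolution outside $O_\varepsilon$ if $C_2$ is large.

This function is nonpositive on $O_\varepsilon$, starts below $u^0_\varepsilon$, and jumps only downwards. Comparison on successive time intervals gives $u\ge v-Z$.

**Upper bound.** Put $\rho=x_2-c_2c_\varepsilon t$ and
$$\bar v=\phi(\rho/\varepsilon)\Big(1-\sum_{p\in P_\varepsilon}\chi\Big(\frac{x-p}\varepsilon\Big)\Big).$$
Then $\bar v\ge u$ initially and on $O_\varepsilon$.

Within distance $C(d+|\rho|)$ of $x$ there are at least $c(1+|\rho|/d)^2$ obstacles on which the layer exceeds $\frac12$. Therefore, outside $O_\varepsilon$,
$$\mathcal R[\bar v]\le\frac{\varepsilon^2}{d^3}\Big(c_2\,\phi'(\rho/\varepsilon)-\frac c{1+|\rho|/d}\Big).$$
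This is negative for small $c_2$, because $\phi'(\xi)\le C(1+\xi^2)^{-1}$ and $\varepsilon\le d$. Hence $u\le\bar v\le\phi(\rho/\varepsilon)$. ∎
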